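# Completion of Locally Tight Programs: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fandinno, Lifschitz and Temple showed that completion describes the input–output behavior of locally tight answer set programs. Their proof passes through stable models of many-sorted theories, pointwise stability and infinitary formulas. We give a short proof that uses none of these. One calculation of a propositional reduct relates stable models to supported models, and supported models are read off from the completion. We also show that the published definition of local tightness needs a small correction, which concerns atoms with placeholders among their arguments.

## 1 Introduction

The completion of a logic program (Clark 1978) says that an atom is true exactly when some rule gives a reason for it. A stable model must meet a stronger requirement: the chain of reasons has to end. Fages (1994) observed that the second requirement follows from the first if the positive dependencies between atoms are well-founded.

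Consider, for instance, the program

$$
\begin{array}{l}
\mathit{reach}(0),\\
\mathit{reach}(X+1)\leftarrow \mathit{reach}(X)\land \mathit{not}\ \mathit{blocked}(X+1)\land X=0\,..\,h-1,\\
\mathit{done}\leftarrow \mathit{reach}(h).
\end{array}\tag{1}
$$

Its input consists of a value for the placeholder $h$ and a set of blocked positions. Its output is $\mathit{done}$, and $\mathit{reach}/1$ is auxiliary. Fandinno et al. (2020) defined completion for programs with these features and proved it correct when no predicate symbol depends positively on itself. Program (1) fails that test, but its recursion terminates. Fandinno, Lifschitz and Temple (2024) call such programs *locally tight*, and Theorem 2 of their paper extends the correctness of completion to them. We refer to that paper as FLT.

The proof in FLT (Sections 6–9) uses fourteen numbered lemmas. It transfers stable models from the program to a first-order theory, by means of strong equivalence of infinitary formulas. It proves a version of Fages' theorem for many-sorted theories, by means of pointwise stable models and a second dependency graph. Then it compares the two graphs.

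In the proof below, stability is examined only in the ground program, where it is defined. Nothing but classical truth is transferred to the first-order language. No theorem about stable models is quoted, and the only structural induction concerns the values of arithmetic terms.

The underlying ideas are classical. Supported models, and their relation to completion, are due to Apt, Blair and Walker (1988). Choosing a minimal missing atom is Fages' argument, in the form relative to a model developed by Babovich, Erdem and Lifschitz (2000) and by Erdem and Lifschitz (2003). Our Lemma 1 is a variant of the description of stability by unfounded sets (Saccà and Zaniolo 1990).

Closest to our approach are three later publications. Harrison, Lifschitz and Raju (2017) treat the completion of tight GRINGO programs through supported models of infinitary programs, quoting a theorem of Lifschitz and Yang (2013). Fandinno and Lifschitz (2023) prove a propositional version of Fages' theorem through pointwise stability. Heuer (2025) extends well-supported models to mini-GRINGO to justify ordered completion. The versions of Fages' theorem in the first two apply to implications with atomic consequents, so that a program has to be rewritten before they can be used. Our point is that the argument can be run on the ground rules as they stand, with intervals, choices and input, and that a single calculation gives both of its directions.

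Sections 2 and 3 review definitions. Section 4 states the theorem and explains the correction mentioned in the abstract. Sections 5–7 contain the whole proof. Section 8, which that proof does not use, deals with the uncorrected definition.

## 2 Background

The definitions in this section and the next are those of FLT, in condensed form.

### 2.1 Programs

There are countably infinitely many *symbolic constants*, and there is a *numeral* for every integer. We identify numerals with integers. Symbols of these two kinds are *precomputed terms*. They carry a fixed total order extending the order of the integers.

*Terms* are built from precomputed terms and variables by the operations in the first column of the following table. Its last column will be used in Section 3.

$$
\begin{array}{lll}
\text{term } t & \text{results for integers } m,n & \text{formula } \Phi_t\\ \hline
\lvert t_1\rvert & \lvert m\rvert & V=\lvert M\rvert\\
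t_1\circ t_2\ \ (\circ\text{ is }+,-,\times) & m\circ n & V=M\circ N\\
t_1\,..\,t_2 & \text{all } k \text{ with } m\le k\le n & M\le K\le N\land V=K\\
t_1/t_2 & \mathit{round}(m/n),\text{ if } n\neq0 & D(K,\,-K)\\
t_1\backslash t_2 & m-n\cdot\mathit{round}(m/n),\text{ if } n\ne0 & D(M-K\times N,\ M+K\times N)
\end{array}
$$

Here $\mathit{round}$ truncates toward zero. An expression without variables is *ground*. A ground term $t$ has a finite set $[t]$ of *values*. If $t$ is precomputed then $[t]=\{t\}$. Otherwise $[t]$ consists of the results listed in the table, for all integers $m\in[t_1]$ and (in the binary cases) $n\in[t_2]$. For a tuple $\mathbf t$, the set $[\mathbf t]$ is the product of the sets of values of its members.

An *atom* has the form $p(\mathbf t)$. Its *predicate symbol* is $p/n$, where $n$ is the length of $\mathbf t$, and it is *precomputed* if all members of $\mathbf t$ are. The *values* of a ground atom $p(\mathbf t)$ are the atoms $p(\mathbf r)$ with $\mathbf r\in[\mathbf t]$. A *literal* is an atom preceded by *not* zero, one or two times. A *comparison* is $t_1\prec t_2$, where $\prec$ is one of $=,\neq,<,>,\le,\ge$. A (mini-GRINGO) *program* is a finite set of *basic rules*, *choice rules* and *constraints*:

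$$p(\mathbf t)\leftarrow \mathit{Body},\qquad \{p(\mathbf t)\}\leftarrow \mathit{Body},\qquad \leftarrow \mathit{Body},$$

where $\mathit{Body}$ is a conjunction of literals and comparisons. An *instance* of a rule results from replacing its variables by precomputed terms.

Two further expressions will be convenient. The *head values* of a ground basic or choice rule are the values of the atom $p(\mathbf t)$ in its head; a constraint has none. The *positive atoms* of a rule are the atoms that occur in its body without *not*.

The translation $\tau$ produces propositional formulas over precomputed atoms. As usual, $\neg F$ abbreviates $F\to\bot$, and $\top$ abbreviates $\neg\bot$. The ground literals $p(\mathbf t)$, $\mathit{not}\ p(\mathbf t)$ and $\mathit{not}\ \mathit{not}\ p(\mathbf t)$ are translated as

$$\textstyle\bigvee_A A,\qquad \bigvee_A\neg A,\qquad \bigvee_A\neg\neg A,$$

where $A$ ranges over the values of $p(\mathbf t)$. A ground comparison $t_1\prec t_2$ becomes $\top$ if $r_1\prec r_2$ for some $r_1\in[t_1]$ and $r_2\in[t_2]$, and $\bot$ otherwise. Conjunctions are translated term by term. Ground rules of the three kinds become

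$$\textstyle \tau(\mathit{Body})\to\bigwedge_A A,\qquad \tau(\mathit{Body})\to\bigwedge_A(A\lor\neg A),\qquad \tau(\mathit{Body})\to\bot,$$

where $A$ ranges over the head values.

A set $\mathcal J$ of precomputed atoms is viewed as a truth assignment. The *reduct* $F^{\mathcal J}$ is the result of putting $\bot$ in place of each maximal subformula of $F$ that is false in $\mathcal J$ (Ferraris 2005). We say that $\mathcal J$ is a *model* of a set of rules if it satisfies $\tau R$ for all instances $R$ of these rules. It is a *stable model* if, in addition, it is minimal among the sets satisfying all the reducts $(\tau R)^{\mathcal J}$.

### 2.2 Programs with input and output

An *io-program* $\Omega$ consists of a program $\Pi$, a finite set of symbolic constants called *placeholders*, and two disjoint finite sets of predicate symbols, called *input* and *output* symbols. Input symbols may not occur in heads. Input and output symbols are *public*, and the remaining predicate symbols of $\Pi$ are *private*. Atoms are classified by their predicate symbols, and $\mathcal J^{in}$ is the set of input atoms in $\mathcal J$.

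An *input* $(v,\mathcal I)$ consists of a function $v$ from placeholders to precomputed terms other than placeholders, and a set $\mathcal I$ of precomputed input atoms without placeholders. For a program or formula $E$, we write $v(E)$ for the result of replacing each placeholder $c$, wherever it occurs as a term, by $v(c)$. The members of $\mathcal I$ are also viewed as *facts*, that is, basic rules with the empty body. The *io-models* of $\Omega$ for $(v,\mathcal I)$ are obtained from the stable models of $v(\Pi)\cup\mathcal I$ by keeping only the public atoms.

### 2.3 Standard interpretations

Our first-order formulas have *general* variables, which include the variables of programs, and *integer* variables. Precomputed terms serve as object constants.

A set $\mathcal J$ of precomputed atoms determines the *standard interpretation* $\mathcal J^\uparrow$. In it, general variables range over all precomputed terms, and integer variables range over the integers. Object constants denote themselves. The arithmetic symbols $\lvert\ \rvert,+,-,\times$ have their usual meaning, and comparison symbols refer to the fixed order. A predicate symbol $p/n$ denotes the set of $n$-tuples $\mathbf r$ such that $p(\mathbf r)\in\mathcal J$.

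The interpretation $\mathcal J^v$ differs from $\mathcal J^\uparrow$ in one respect: each placeholder $c$ denotes $v(c)$.

## 3 Completion

If $t$ is a variable or a precomputed term then $\mathit{val}_t(V)$ is the formula $V=t$. Otherwise it is

$$\exists MNK\,(\mathit{val}_{t_1}(M)\land \mathit{val}_{t_2}(N)\land\Phi_t),$$

where $M,N,K$ are fresh integer variables and $\Phi_t$ is taken from the table. Unused quantifiers are dropped, and so is the second conjunctive term when $t$ is $\lvert t_1\rvert$. In the table, $D(x,y)$ abbreviates

$$K\times\lvert N\rvert\le\lvert M\rvert<(K+1)\times\lvert N\rvert\ \land\ \big((M\times N\ge0\land V=x)\lor(M\times N<0\land V=y)\big).$$

For tuples, $\mathit{val}_{\mathbf t}(\mathbf V)$ is the conjunction of the formulas $\mathit{val}_{t_i}(V_i)$.

The translation $\tau^B$ turns an atom $p(\mathbf t)$ into $\exists\mathbf V(\mathit{val}_{\mathbf t}(\mathbf V)\land p(\mathbf V))$, with fresh general variables $\mathbf V$. For other literals, each *not* contributes a negation in front of $p(\mathbf V)$. A comparison $t_1\prec t_2$ becomes

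$$\exists V_1V_2(\mathit{val}_{t_1}(V_1)\land \mathit{val}_{t_2}(V_2)\land V_1\prec V_2).$$

Conjunctions are translated term by term.

Let $p/n$ be an output or private symbol of $\Omega$, and let $\mathbf V$ be a tuple of $n$ distinct general variables not occurring in $\Pi$. The *completed definition* of $p/n$ is

$$\forall\mathbf V\Big(p(\mathbf V)\leftrightarrow\bigvee_R\exists\mathbf U_R\,F_R\Big).\tag{2}$$

Here $R$ ranges over the rules of $\Pi$ with $p/n$ in the head, $\mathbf U_R$ lists the variables of $R$, and $F_R$ is

$$
\begin{array}{ll}
\mathit{val}_{\mathbf t}(\mathbf V)\land\tau^B(\mathit{Body}) &\text{if $R$ is } p(\mathbf t)\leftarrow \mathit{Body},\\
\mathit{val}_{\mathbf t}(\mathbf V)\land\tau^B(\mathit{Body})\land\neg\neg p(\mathbf V)&\text{if $R$ is } \{p(\mathbf t)\}\leftarrow \mathit{Body}.
\end{array}
$$

Let $C$ be the conjunction of all these completed definitions and of the universal closures of $\neg\tau^B(\mathit{Body})$ for the constraints $\leftarrow\mathit{Body}$ of $\Pi$. To form the *completion* $\mathrm{COMP}[\Omega]$, replace the private symbols in $C$ by distinct predicate variables $P_1,\dots,P_l$ and prefix $\exists P_1\cdots P_l$.

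## 4 Locally tight programs

From now on, an io-program $\Omega$ with rules $\Pi$ and an input $(v,\mathcal I)$ are fixed.

The vertices of the *positive dependency graph* $G$ are the precomputed output atoms and private atoms. There is an edge from $A$ to $B$ if, for some instance $R$ of a rule of $v(\Pi)$,

- $A$ is a head value of $R$,
- $B$ is a value of a positive atom of $R$, and
- $\mathcal I$ satisfies $\tau L$ for every conjunctive term $L$ of the body of $R$ that is a comparison or contains an input symbol.

The last clause combines clauses (c)–(e) of the definition in FLT. We say that $\Omega$ is *locally tight* for $(v,\mathcal I)$ if $G$ has no infinite walks.

In the case of program (1), one edge starts at $\mathit{done}$, and every other edge leads from $\mathit{reach}(i+1)$ to $\mathit{reach}(i)$ for some $i\ge0$. That program is therefore locally tight for every input.

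**Theorem 1.** *If $\Omega$ is locally tight for $(v,\mathcal I)$ then, for every set $\mathcal P$ of precomputed public atoms, the following are equivalent:*

- *(a) $\mathcal P$ is an io-model of $\Omega$ for $(v,\mathcal I)$;*
- *(b) $\mathcal P^\uparrow\models v(\mathrm{COMP}[\Omega])$ and $\mathcal P^{in}=\mathcal I$;*
- *(c) $\mathcal P^v\models\mathrm{COMP}[\Omega]$ and $\mathcal P^{in}=\mathcal I$.*

This is Theorem 2 of FLT, with two differences. First, we do not require $\mathcal P$ to be free of placeholders. Second, FLT define local tightness using the subgraph $G^-$ of $G$ induced by the atoms without placeholders.

The second change is a correction: with $G^-$, the statement taken literally is false, because variables range over placeholders too. Let $h$ be the only placeholder, and let the order be such that $h$ is the only precomputed term strictly between $a$ and $b$. Take the rules

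$$p(X)\leftarrow p(X)\land a<X\land X<b,\qquad\quad q\leftarrow p(X),$$

with the output symbol $q/0$ and no input symbols. The loop at $p(h)$ is missing from $G^-$, so that $G^-$ has no infinite walks. The only stable model is empty. But the completion is equivalent to

$$\exists P\big(\forall V(P(V)\leftrightarrow P(V)\land a<V<b)\land(q\leftrightarrow\exists X\,P(X))\big),$$

and $\{q\}^\uparrow$ satisfies it with $P=\{h\}$. With an infinite input, the same failure occurs for every order. Replace the two comparisons by $\mathit{not}\ d(X)$, where $d/1$ is an input symbol, and take $\mathcal I=\{d(r):r\neq h\}$ and $\mathcal P=\mathcal I\cup\{q\}$.

Our proof also gives the following information about the uncorrected definition.

**Proposition 1.** *Assume only that $G^-$ has no infinite walks, and let $\mathcal P$ be a set of precomputed public atoms without placeholders. Then (a) implies (b), and (b) is equivalent to (c). Furthermore, (b) implies (a) in each of the following cases:*

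1. *the relations witnessing $\exists P_1\cdots P_l$ in (b) can be chosen free of placeholders;*
2. *$\mathcal I$ is finite, and the symbols $<,>,\le,\ge$ do not occur in $\Pi$;*
3. *$\mathcal I$ is finite, and the symbolic constants are densely ordered and greater than all numerals.*

Case 1 is the case covered by the argument in FLT, whose comparison of dependency graphs (Section 9) is carried out for sets of atoms without placeholders. Thus the correction gives up no part of the theorem that was established there.

## 5 Main lemma

Let $\Delta$ consist of the instances of the rules of $v(\Pi)$ and the facts $\mathcal I$. By definition, $\Delta$ and $v(\Pi)\cup\mathcal I$ have the same stable models.

A ground rule *supports* an atom $A$ in $\mathcal J$ if $A$ is one of its head values and $\mathcal J$ satisfies the translation $\tau(\mathit{Body})$ of its body. A model $\mathcal J$ of $\Delta$ is *supported* if each of its elements is supported in $\mathcal J$ by a member of $\Delta$. Every head value of a member of $\Delta$ is public or private, and the facts $\mathcal I$ are the only members with input symbols in the head. Hence

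$$\text{a supported model $\mathcal J$ consists of public and private atoms, and }\mathcal J^{in}=\mathcal I.\tag{3}$$

**Main Lemma.** *Every stable model of $\Delta$ is supported. Conversely, a supported model $\mathcal J$ of $\Delta$ is stable if $G$ has no infinite walk with all vertices in $\mathcal J$.*

## 6 Proof of the Main Lemma

**Lemma 1.** *Let $\mathcal J$ be a model of $\Delta$, let $\mathcal H\subseteq\mathcal J$, and let $R\in\Delta$. Then $\mathcal H\not\models(\tau R)^{\mathcal J}$ iff $R$ supports in $\mathcal J$ some atom from $\mathcal J\setminus\mathcal H$ and every positive atom of $R$ has a value in $\mathcal H$.*

*Proof.* Let $\mathit{Body}$ be the body of $R$.

*Case 1:* $\mathcal J\not\models\tau(\mathit{Body})$. Then $(\tau R)^{\mathcal J}$ is an implication with the antecedent $\bot$, and $R$ supports nothing. Both conditions are false.

*Case 2:* $\mathcal J\models\tau(\mathit{Body})$. Since $\mathcal J\models\tau R$, the rule is not a constraint, and $(\tau R)^{\mathcal J}$ is the implication between the reducts of the antecedent and the consequent of $\tau R$. Three facts are immediate from the definition of the reduct:

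- it commutes with $\land$ and $\lor$ up to equivalence;
- for an atom $A$, $\mathcal H\models A^{\mathcal J}$ iff $A\in\mathcal H$;
- $(\neg F)^{\mathcal J}$ is $\top$ if $\mathcal J\models\neg F$, and $\bot$ otherwise.

So comparisons and negated literals in the body, being true in $\mathcal J$, contribute tautologies. Hence $\mathcal H$ satisfies the reduct of the antecedent iff every positive atom of $R$ has a value in $\mathcal H$.

Furthermore, $\mathcal H$ falsifies the reduct of the consequent iff some head value of $R$ lies in $\mathcal J\setminus\mathcal H$. For a basic rule, this is because all head values belong to $\mathcal J$. For a choice rule, it is because $\mathcal H\models(A\lor\neg A)^{\mathcal J}$ iff $A\in\mathcal H$ or $A\notin\mathcal J$. In the present case, the head values of $R$ are exactly the atoms that it supports. ∎

*Proof of the Main Lemma.* Let $\mathcal J$ be stable, and let $A\in\mathcal J$. The set $\mathcal J\setminus\{A\}$ falsifies $(\tau R)^{\mathcal J}$ for some $R\in\Delta$. By Lemma 1, this rule supports $A$.

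Conversely, let $\mathcal J$ be a supported model containing no infinite walk. By Lemma 1 with $\mathcal H=\mathcal J$, it satisfies all the reducts. Take a proper subset $\mathcal H$ of $\mathcal J$. We will show that it falsifies one of them.

If $\mathcal J\setminus\mathcal H$ contains an input atom then, by (3), that atom is a fact of $\Delta$, and $\mathcal H$ falsifies its reduct.

Otherwise $\mathcal J\setminus\mathcal H$ is a nonempty set of vertices of $G$. Since it contains no infinite walk, it has an element $A$ with no edge leading into $\mathcal J\setminus\mathcal H$. Let $R\in\Delta$ support $A$. As $A$ is not an input atom, $R$ is an instance of a rule of $v(\Pi)$. Its body is true in $\mathcal J$, and $\mathcal J^{in}=\mathcal I$, so that $R$ satisfies the third clause in the definition of an edge. Since the body is true, every positive atom of $R$ has a value $B$ in $\mathcal J$. This value belongs to $\mathcal H$, for otherwise $R$ would give an edge from $A$ to $B\in\mathcal J\setminus\mathcal H$. By Lemma 1, $\mathcal H\not\models(\tau R)^{\mathcal J}$. ∎

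## 7 Proof of Theorem 1

It remains to evaluate the completion in a standard interpretation. Part (i) of the next lemma is known (Lifschitz, Lühne and Schaub 2020, Lemma 1, for a different rounding convention). We include its proof.

**Lemma 2.** *Let $\mathcal J$ be a set of precomputed atoms.*

- *(i) For any ground term $t$ and precomputed term $r$, $\mathcal J^\uparrow\models\mathit{val}_t(r)$ iff $r\in[t]$.*
- *(ii) For any ground body, $\mathcal J^\uparrow\models\tau^B(\mathit{Body})$ iff $\mathcal J\models\tau(\mathit{Body})$.*

*Proof.* (i) By induction on $t$. If $t$ is precomputed then both sides say that $r=t$. Otherwise, by the induction hypothesis, the conjunctive terms $\mathit{val}_{t_1}(M)$ and $\mathit{val}_{t_2}(N)$ restrict $M$ and $N$ to integers $m\in[t_1]$ and $n\in[t_2]$. So it suffices to check that, for these values, $\exists K\,\Phi_t$ says that $V$ is one of the results listed in the table.

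In the first three rows this is immediate. In the last two, the inequalities

$$k\lvert n\rvert\le\lvert m\rvert<(k+1)\lvert n\rvert$$

hold iff $n\ne0$ and $k=\lfloor\lvert m\rvert/\lvert n\rvert\rfloor$. For this $k$, $\mathit{round}(m/n)$ equals $k$ if $mn\ge0$, and $-k$ otherwise. Accordingly, $m-n\cdot\mathit{round}(m/n)$ equals $m-kn$ or $m+kn$.

(ii) Let $L$ be a ground literal or comparison. By (i), the outer existential quantifiers of $\tau^B(L)$ range in effect over the values of the terms of $L$. Thus $\tau^B(L)$ says that $L$ holds for some choice of these values, which is what $\tau L$ says. ∎

**Lemma 3.** *A set $\mathcal J$ of precomputed public and private atoms is a supported model of $\Delta$ iff $\mathcal J^\uparrow\models v(C)$ and $\mathcal J^{in}=\mathcal I$.*

*Proof.* The definition of $\mathit{val}$ treats variables and precomputed terms by the same clause. Hence $\mathit{val}$ and $\tau^B$ commute with $v$, and also with substituting precomputed terms for the variables of a rule. So $v(C)$ is formed from $v(\Pi)$ as $C$ is from $\Pi$, and quantifying over the variables of a rule amounts to ranging over its instances.

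Let $A=p(\mathbf r)$ be a precomputed output or private atom. By Lemma 2, the right-hand side of equivalence (2) in $v(C)$ is true in $\mathcal J^\uparrow$ for $\mathbf V=\mathbf r$ iff

> $A$ is supported by a basic rule of $\Delta$, or $A$ belongs to $\mathcal J$ and is supported by a choice rule of $\Delta$.

The condition in the statement of the lemma therefore splits into four parts.

- The completed definitions, read from left to right, say that all output and private atoms in $\mathcal J$ are supported.
- Read from right to left, they say that $\mathcal J\models\tau R$ for all instances $R$ of the basic rules of $v(\Pi)$.
- By Lemma 2(ii), the rest of $v(C)$ says that $\mathcal J\models\tau R$ for all instances $R$ of the constraints of $v(\Pi)$.
- The equality $\mathcal J^{in}=\mathcal I$ says that $\mathcal J$ satisfies the facts $\mathcal I$ and that all input atoms in $\mathcal J$ are supported.

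Since $\tau R$ is a tautology when $R$ is a choice rule, these parts together say that $\mathcal J$ is a supported model of $\Delta$. ∎

*Proof of Theorem 1.* Conditions (b) and (c) are equivalent, because interpreting each placeholder $c$ as $v(c)$ has the same effect as writing $v(c)$ in its place.

Choosing relations for $P_1,\dots,P_l$ is the same as choosing a set of precomputed private atoms to add to $\mathcal P$. By Lemma 3 and (3), it follows that

$$\text{(b) holds iff $\mathcal P$ is the set of public atoms of a supported model of }\Delta.\tag{4}$$

Since $G$ has no infinite walks, the Main Lemma shows that the supported models of $\Delta$ are exactly its stable models. So (b) is equivalent to (a). ∎

## 8 Proof of Proposition 1

Local tightness was not needed for the equivalence of (b) and (c), for (4), or for the first half of the Main Lemma. This gives the first assertion.

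In Case 1, the supported model in (4) can be chosen free of placeholders. Any walk within it is a walk in $G^-$, so that it is stable by the Main Lemma.

In Cases 2 and 3, we show that $G$ itself has no infinite walks, so that Theorem 1 applies. Let $S$ be the set of symbolic constants occurring as terms in $v(\Pi)\cup\mathcal I$. It is finite and contains no placeholders. Hence there is an injection $f$ of the set of precomputed terms into itself that fixes the numerals and the elements of $S$ and has no placeholders in its range.

In Case 3, $f$ can be chosen increasing. Indeed, $S$ divides the other symbolic constants into intervals, and each nonempty interval is infinite and dense. Such an interval has a nonempty open subinterval without placeholders. It can be embedded into that subinterval by Cantor's theorem, according to which every countable linear order embeds into every nonempty dense linear order without endpoints.

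Apply $f$ to all precomputed terms in a ground expression. This operation has the following properties.

- It maps instances of a rule of $v(\Pi)$ to instances of the same rule.
- It satisfies $[f(t)]=f([t])$, because it fixes numerals and maps symbolic constants to symbolic constants.
- It preserves the truth of the comparisons in these instances, because $f$ is injective and, in Case 3, increasing.
- It satisfies $f(A)\in\mathcal I$ iff $A\in\mathcal I$, because it is injective and fixes the members of $\mathcal I$.

Consequently $f$ maps every edge of $G$ to an edge of $G^-$. An infinite walk in $G$ would thus give an infinite walk in $G^-$. ∎

## 9 Conclusion

The completion theorem for locally tight programs rests on two facts. The completion of any io-program describes the public parts of the supported models of its ground instances, and a supported model is stable if it contains no infinite walk. Both facts follow directly from the definitions, provided that the dependency graph includes all output and private atoms that the variables can produce.

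FLT also prove results about stable models of many-sorted theories, namely their Theorem 1 and their Main Lemma. These are of independent interest and are not reproved here. As we have seen, the completion theorem does not depend on them.

## References

Apt, K., Blair, H., and Walker, A. 1988. Towards a theory of declarative knowledge. In *Foundations of Deductive Databases and Logic Programming*, J. Minker, Ed. Morgan Kaufmann, 89–148.

Babovich, Y., Erdem, E., and Lifschitz, V. 2000. Fages' theorem and answer set programming. arXiv:cs/0003042.

Clark, K. 1978. Negation as failure. In *Logic and Data Bases*, H. Gallaire and J. Minker, Eds. Plenum Press, 293–322.

Erdem, E. and Lifschitz, V. 2003. Tight logic programs. *Theory and Practice of Logic Programming* 3, 499–518.

Fages, F. 1994. Consistency of Clark's completion and existence of stable models. *Journal of Methods of Logic in Computer Science* 1, 51–60.

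Fandinno, J. and Lifschitz, V. 2023. Positive dependency graphs revisited. *Theory and Practice of Logic Programming* 23. arXiv:2207.08579.

Fandinno, J., Lifschitz, V., Lühne, P., and Schaub, T. 2020. Verifying tight logic programs with Anthem and Vampire. *Theory and Practice of Logic Programming* 20. arXiv:2008.02025.

Fandinno, J., Lifschitz, V., and Temple, N. 2024. Locally tight programs. *Theory and Practice of Logic Programming*. arXiv:2204.10789.

Ferraris, P. 2005. Answer sets for propositional theories. In *Proceedings of LPNMR*, 119–131.

Harrison, A., Lifschitz, V., and Raju, D. 2017. Program completion in the input language of GRINGO. *Theory and Practice of Logic Programming* 17. arXiv:1707.05848.

Heuer, J. 2025. *Ordered Completion for Non-Locally Tight mini-gringo Programs*. Master's thesis, University of Potsdam. arXiv:2504.14252.

Lifschitz, V., Lühne, P., and Schaub, T. 2020. Towards verifying logic programs in the input language of clingo. In *Fields of Logic and Computation III*. Springer, 190–209.

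Lifschitz, V. and Yang, F. 2013. Lloyd-Topor completion and general stable models. *Theory and Practice of Logic Programming* 13. arXiv:1301.1394.

Saccà, D. and Zaniolo, C. 1990. Stable models and non-determinism in logic programs with negation. In *Proceedings of PODS*, 205–217.
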